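\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{\Large\bf THE LATE-TIME LUMINOSITY OF BLACK HOLES\\
WITH ZERO SURFACE GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A black hole with zero surface gravity has no steady Hawking flux. We find what replaces it in four dimensions, for a massless scalar field, including backscattering and all multipoles. The hole has finite area and a single photon sphere, and forms by any smooth spherical collapse of an initially static body. The Bogoliubov coefficients are normalized, the total number of particles is finite, and the luminosity follows a power of the retarded time $u$ whose coefficient does not depend on the collapse. For the extreme Reissner-Nordstr\"om hole it is $8\hbar M^3/(5\pi u^5)$. For a horizon of order three or more it is negative, proportional to the area, and falls as $u^{-4}$.
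\end{abstract}

The late radiation of a black hole does not depend on how the hole was formed \cite{hawking}. When the surface gravity is positive, this radiation is steady and thermal. When it vanishes, one may ask what takes the place of the thermal flux. Alvarenga, Batista, Fabris and Marques \cite{abfm1,abfm2} argued that the question has no semi-classical answer. For such holes the relation between ingoing and outgoing rays is a power law, and the Bogoliubov coefficients which they derived from it violate the normalization condition.

More is known today, mostly for the extreme Reissner-Nordstr\"om (RN) hole and in two-dimensional models. Barman and Hossain \cite{barman} traced the failure of normalization to the use of an approximate ray relation. Gao \cite{gao} showed with geometrical optics that late wave packets are asymptotically empty, and found a two-dimensional flux proportional to $u^{-3}$; see also \cite{balbinot}. The total number of particles in this model is infinite \cite{liberati,good}. For a horizon of order $n$, Capozziello and Iovino \cite{capo} obtained the two-dimensional flux $-n(n-2)/[48\pi(n-1)^2u^2]$. In four dimensions, Alford \cite{alford} treated collapse to RN rigorously and, in the extreme case, bounded the occupation of a given packet by an integrable function of time.

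None of these results gives the four-dimensional luminosity. The radiation seen at time $u$ has frequencies of order $1/u$, for which the potential barrier is almost opaque, so backscattering changes even the exponent. Our purpose is to compute this luminosity, with a controlled error, for horizons of every finite order.

The metric outside the collapsing body is taken to be
\begin{equation}
ds^2=f(\rho)dv^2-2\,dv\,d\rho-r^2(\rho)d\Omega^2,\qquad
x=\int\frac{d\rho}{f},\quad t=v-x,\quad u=t-x .
\end{equation}
The functions $f$ and $r>0$ are smooth, also across the horizon $\rho=0$, and $f>0$ outside it. The zero of $f$ has finite order $n\ge2$. We put
\[
a=\frac1{n-1},\qquad r_h=r(0),\qquad {\cal A}=4\pi r_h^2 .
\]
Near infinity $f$ and $dr/dx$ are smooth functions of $1/r$, with $f\to1$. Two lengths, $M$ and (when $n=2$) $\gamma$, are defined by
\begin{equation}\label{lengths}
\frac{dr}{dx}=1-\frac{2M}{r}+O(r^{-2})\quad(r\to\infty),\qquad
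x=-\frac{\rm const}{\rho}+\gamma\ln\rho+O(1)\quad(\rho\to0).
\end{equation}
We assume a single photon sphere: the only critical point of $f/r^2$ outside the horizon is a non-degenerate maximum.

The whole space-time is smooth, spherically symmetric and globally hyperbolic, with Cauchy surfaces $\mathbb R^3$. Up to some time it is static and has no horizon. Afterwards the body moves in any way within a region $x<x_0$, and its surface crosses the horizon before $v=0$. No field equations are imposed on the metric. A real, massless, minimally coupled field $\phi$ propagates everywhere, including inside the body, and starts in its ground state $|0\rangle$. We set $\hbar=1$ and use real spherical harmonics. Each multipole $\psi=r\phi_{\ell m}$ has a radiation field at future null infinity, and the luminosity is
\begin{equation}
{\cal F}(u)=\sum_{\ell\ge0}(2\ell+1)G_\ell(u,u),\qquad
G_\ell(u,u')=\langle0|:\!\partial_u\psi(u)\,\partial_{u'}\psi(u')\!:|0\rangle ,
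\end{equation}
with normal ordering relative to the {\it out} vacuum.

{\it For every such collapse the Bogoliubov coefficients obey the normalization conditions. The expected number and energy of the emitted particles, summed over all frequencies and multipoles, are finite. The luminosity is smooth at late times and, for every $\epsilon>0$,}
\begin{align}
{\cal F}(u)&=-\frac{(1-a^2)(11+a^2)}{480\pi^2}\,\frac{\cal A}{u^4}+O(u^{-4-a+\epsilon}), &&n\ge3,\label{law3}\\
{\cal F}(u)&=\frac{2(\gamma-M)}{5\pi^2}\,\frac{\cal A}{u^5}+O(u^{-6+\epsilon}), &&n=2.\label{law2}
\end{align}

The proof has three steps. We first estimate the radial modes, uniformly in $\ell$. We then bound the coefficient $\beta$, which shows that $G_\ell$ varies only on the scale $u$. Finally we compute $G_\ell$ on that scale. The idea of propagating a late observable back to the horizon, and using there only the short-distance form of the state, is due to Fredenhagen and Haag \cite{fh}. The area enters through the known low-frequency absorption law \cite{dgm}.

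\bigskip
Let us begin with the modes. Outside the body,
\begin{equation}
P\psi\equiv\psi_{tt}-\psi_{xx}+V\psi=0,\qquad V=\frac{r''}{r}+L\frac{f}{r^2},\qquad L=\ell(\ell+1).
\end{equation}
At either end of the $x$ axis put $s=|x|$, with $b=1$ at infinity and $b=a$ at the horizon, where $\rho\sim{\rm const}\,s^{-a}$. Then $f/r^2\sim{\rm const}\,s^{-1-b}$ and $r''/r=O(s^{-2-b})$. When $b=1$,
\begin{equation}
r''/r=2\mu_\pm s^{-3}+O(s^{-4}\ln s),
\end{equation}
with $\mu_+=M$ at infinity and some constant $\mu_-=\mu$ at the horizon. All these relations may be differentiated.

For $\omega>0$, let $j_\pm=e^{-i\omega s}m_\pm$ solve $j''=(V-\omega^2)j$, with $m_\pm\to1$ as $x\to\pm\infty$. The {\it out} modes are $e^{-i\omega t}Y$, where
\begin{equation}
Y=Tj_-=j_+^*+Rj_+,\qquad |R|^2+|T|^2=1 .
\end{equation}
Negative frequencies are defined by conjugation.

Let $q=1+\ell+|\omega|$ and $D=\omega\partial_\omega$. We write $A\lesssim B$ if $|A|\le Cq^NB$ for some $C$ and $N$; when no frequency is present, $q=1+\ell$. We write $A=S(B)$ if this remains true after applying $D$ and $\sqrt{1+x^2}\,\partial_x$ any number of times. Constants, and the arbitrarily small $\epsilon$, may change from line to line. By {\it interpolation} we mean the Landau-Kolmogorov inequality: if a function is bounded by $B$, and all its derivatives by multiples of $B_1\ge B$, then each derivative is bounded by a multiple of $B^{1-\epsilon}B_1^\epsilon$.

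We claim that, for $x$ below any fixed value,
\begin{equation}\label{modes}
e^{-i\omega x}Y=S(\omega^{d_\ell-\epsilon}),\qquad d_0=1,\quad d_1=2,\quad d_\ell=5/2\quad(\ell\ge2),
\end{equation}
with an additional factor $e^{-c\ell}$ when $\omega\le\delta\ell$, for some $c,\delta>0$.

To prove this, consider one end, $s\ge s_0$, with $s_0$ large and independent of $\ell$. There
\begin{equation}\label{volterra}
m=1+K_\omega m,\qquad (K_\omega m)(s)=\int_s^\infty\frac{1-e^{-2i\omega(y-s)}}{2i\omega}\,V(y)m(y)\,dy .
\end{equation}
The fraction is bounded by $\min(y,1/\omega)$. Put $X=s_0$ for $\ell=0$, and otherwise $X=\max\{s_0,(CL/\omega)^{1/b}\}$ with $C$ large. Iteration gives $|m-1|\le1/2$ for $s\ge X$. Equation (\ref{volterra}) is covariant under translations and dilations. Applying $\partial_s$ or $s\partial_s-D$ therefore reproduces it, with a source in which derivatives of $V$ multiply lower derivatives of $m$. By induction $m=S(1)$ for $s\ge X$, with no powers of $q$.

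For $\ell\ge1$ we must also cross $[s_0,X]$. We use a stationary form of the weighted identity of \cite{dr},
\begin{equation}
\big[s^\nu(|m'|^2-V|m|^2)\big]'=\nu s^{\nu-1}|m'|^2-(s^\nu V)'|m|^2 .
\end{equation}
For fixed $0\le\nu<1+b$ and large $s_0$, both terms on the right are non-negative. The case $\nu=0$ gives $|m'|\le\sqrt V|m|$, so $m$ has no zeros. In general it follows that $\nu\int_s^\infty y^{\nu-1}|m'|^2dy\le s^\nu V(s)|m(s)|^2$. Take $\nu=2-2\epsilon$ if $b=1$, and $\nu=1$ if $b<1$. The Schwarz inequality gives, for $y\ge s$,
\begin{equation}\label{growth}
\frac{m(y)}{m(s)}\lesssim (y/s)^\epsilon\quad(b=1),\qquad
\frac{m(y)}{m(s)}\lesssim y^{1/2}\quad(b<1).
\end{equation}
Also $|m|''\ge(V-\omega^2)|m|$. Hence, if $V-\omega^2\ge N(N+1)/y^2$ on $[s,1/\omega]$, the maximum principle gives there
\begin{equation}\label{barrier}
|m(y)|\le (s/y)^N|m(s)|+(\omega y)^{N+1}|m(1/\omega)| .
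\end{equation}
Frequency derivatives follow from the Riccati equation for $z=\partial_sj/j$. For $k\ge1$, $z_k=D^kz$ satisfies
\begin{equation}\label{riccati}
z_k(s)=\frac{j^2(s')}{j^2(s)}z_k(s')+\int_s^{s'}\frac{j^2(y)}{j^2(s)}
\Big[2^k\omega^2+\sum_{0<i<k}\binom ki z_iz_{k-i}\Big]dy ,
\end{equation}
and $z_k(X)\lesssim\omega$.

If $b=1$, take $s'=X$. Then (\ref{growth}) and induction give $z_k\lesssim\omega(X/s)^{2\epsilon}$. Since $\omega X\lesssim1$, it follows that $D^k\ln m\lesssim1$. The radial equation controls $s\partial_s$, because $s^2(V-\omega^2)=S(1)$ on $[s_0,X]$.

If $b<1$, the same induction bounds each $z_k$ by some power of $q/\omega$. But now $s^2V\to\infty$, so (\ref{barrier}) holds for any $N$ once $s$ is large. With (\ref{growth}) it gives $m(y)/m(s)\lesssim(s/y)^N$ for $s_0\le s\le y\le\omega^{-\sigma}$, for every $N$ and every $\sigma<1$. Use (\ref{riccati}) with $s\le\omega^{-\sigma}$ and $s'=\omega^{-\sigma'}$, where $\sigma<\sigma'<1$. The first term is smaller than every power of $\omega$, and induction gives $z_k\lesssim\omega$. For $s\le\omega^{-1/2}$, the factor $s^{-N}$ absorbs the cost of derivatives in $s$. For $s\ge\omega^{-1/2}$, the ratio $m(s)/m(s_0)$ is smaller than every power of $\omega$, and absorbs the crude bounds. In both cases
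\begin{equation}\label{ends}
m(s)/m(s_0)=S(\omega^{-\epsilon}),\qquad z_k(s_0)\lesssim\omega^{1-\epsilon}.
\end{equation}

The two ends must now be joined. On $I=[-s_0,s_0]$ consider
\begin{equation}\label{bvp}
-g''+(V-\omega^2)g=F,\qquad \pm g'=z_\pm g\ \hbox{ at }x=\pm s_0,
\end{equation}
and continue $g$ outside $I$ by multiples of $j_\pm$. We show that $\|g\|_{H^1(I)}\lesssim\|F\|_{L^2}$, distinguishing three cases.

For bounded $\ell$ and large $\omega$, the Born series converges. For bounded $\ell$ and $\omega$ it suffices, by compactness, to exclude homogeneous solutions. Flux conservation does this for $\omega>0$. As $\omega\to0$ the numbers $z_\pm(s_0)$ converge, by (\ref{volterra}) or (\ref{ends}). The limiting solutions are bounded at their ends, with $g'\to0$; for $\ell\ge1$ this follows from (\ref{growth}) and convexity. A homogeneous solution $g=r\varphi$ would thus satisfy $\int(r^2|\varphi'|^2+Lf|\varphi|^2)dx=0$ and $\varphi(\infty)=0$, so it vanishes.

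For large $\ell$ and $\omega\le\delta\ell$, choose $\delta$ so that $V-\omega^2\ge c^2\ell^2$ on $|x|\le s_0+2$. Then ${\rm Re}\,z_\pm(s_0)<0$, since otherwise $|m|$ would grow by a factor $\cosh c\ell$ over unit distance, contradicting (\ref{growth}). Multiplying (\ref{bvp}) by $g^*$ and integrating gives the bound. The maximum principle on $[s_0,s_0+2]$ also gives
\begin{equation}\label{tunnel}
m_+(s_0+1)\lesssim e^{-c\ell}|m_+(s_0)| .
\end{equation}

For large $\ell$ and $\omega\ge\delta\ell$, the photon sphere assumption makes $V$ monotonic on each side of its maximum. Let $E=|g'|^2+(\omega^2-V)|g|^2$ and $B=\int|F|(|g'|+\omega|g|)dx$. The flux identity gives $E(\pm\infty)\le2B$. Since $E'=-V'|g|^2-2{\rm Re}(Fg'^*)$, we have $E\le4B$ everywhere. Enlarge $I$ to a fixed interval outside which $V\le\omega^2/2$. Then $|g|^2\le CB$ at its ends, and $|g'|^2\le4B$ wherever $V\le\omega^2$. This bounds $g$ and $g'$ up to the turning points. Between them, multiply (\ref{bvp}) by $g^*$ and integrate. The outcome is $\|g\|_{H^1}^2\le CB$, whence $\|g\|_{H^1}\le C\omega\|F\|_{L^2}$.

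The mode $Y$ solves (\ref{bvp}) with $F=0$, except that $Y'-z_+Y=2i\omega/j_+$ at $s_0$. Differentiating this problem in $\omega$ gives $Y=S(\omega/|m_+(s_0)|)$ on $I$, and (\ref{ends}) carries the bound down to the horizon. For $\ell\ge2$, use (\ref{barrier}) at infinity with $N=3/2$. Choose $\omega y$ to be a sufficiently small inverse power of $q$. By (\ref{growth}), the last term is then below $|m(y)|/2$, while $1/m(y)\lesssim1$. Hence $1/m_+(s_0)\lesssim\omega^{3/2}$; if this $y$ lies below $s_0$, then $1/\omega\lesssim1$ and the bound follows from (\ref{growth}) alone. Together with (\ref{tunnel}) this proves (\ref{modes}) for $\ell\ne1$. The case $\ell=1$ follows from the low-frequency expansions, to which we now turn.

Let $\ell=0$, and let $m_0$ be $m$ at $\omega=0$. The kernel of $K_\omega-K_0$ is at most $C\min(\omega y^2,y)|V|$, and
\begin{equation}\label{diff}
(1-K_0)(m-m_0)=(K_\omega-K_0)m .
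\end{equation}
Thus $m-m_0=O(\omega^{b-\epsilon})$, uniformly in $s$. If $b=1$, we may replace $m$ by $m_0$ on the right at a cost $O(\omega^{2-\epsilon})$, and $Vm_0=2\mu_\pm y^{-3}+O(y^{-4+\epsilon})$. The first term contributes $2\mu_\pm\Lambda$, where $\Lambda=i\omega\ln(i\omega)$. Everything else is linear in $\omega$, up to $O(\omega^{2-\epsilon}s^{1-\epsilon})$. Since $(1-K_0)^{-1}1=m_0$, at fixed $s$
\begin{equation}\label{log}
m=m_0(1+2\mu_\pm\Lambda)+i\omega m_1(s)+O(\omega^{2-\epsilon}).
\end{equation}
By interpolation, such remainders may be differentiated.

At $\omega=0$ we have $j_-=r/r_h$ and $j_+=r\int_x^\infty dx/r^2$, with Wronskian $-1/r_h$, and in general $T=-2i\omega/(j_-j_+'-j_-'j_+)$. Moreover, the Darboux transform $r(j_-/r)'/(i\omega)$ is the solution $j_-$ for the potential $r(1/r)''$. For that potential $m_0=r_h/r$, and $\mu$ changes sign. Consequently
\begin{equation}\label{low}
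e^{-i\omega x}Y=2i\omega r+S(\omega^{1+a-\epsilon}),\qquad
r^2(Y/r)'=2(i\omega)^2r_h^2+S(\omega^{2+a-\epsilon}).
\end{equation}
The first relation holds down to the horizon, where it gives $T$, and the second for bounded $x$. Also $R=(Y-j_+^*)/j_+=-1+O(\omega^{1-\epsilon})$. For $n=2$, (\ref{log}) gives one more order:
\begin{align}
T&=2i\omega r_h\big[1-2(M+\mu)\Lambda+c_1i\omega+S(\omega^{2-\epsilon})\big],\label{T2}\\
r^2(Y/r)'&=2(i\omega)^2r_h^2\big[1-2(M+2\mu)\Lambda+c_2(x)i\omega+S(\omega^{2-\epsilon})\big].\label{Y2}
\end{align}

For $\ell=1$, let $y_0\sim1/x$ be the decaying solution with $\omega=0$. The potential $y_0(1/y_0)''$ is $O(x^{-3+\epsilon})$, so (\ref{diff}) applies to its solution $\tilde\jmath_+$. Then $i\omega j_+=-(y_0\tilde\jmath_+)'/y_0=y_0+O(\omega^{1-\epsilon})$. This completes the proof of (\ref{modes}). With (\ref{ends}) it also gives, for bounded $x$ and a real function $Y_1$,
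\begin{equation}\label{dipole}
Y=\omega^2Y_1(x)+S(\omega^{3-\epsilon})\qquad(\ell=1).
\end{equation}

The {\it in} modes $r\phi_k/\sqrt{4\pi k}$, where $r\phi_k$ has incoming part $e^{-ikv}$, are treated in the same way for $k$ below a small $k_0$. Regularity at the centre of the static body replaces the left condition in (\ref{bvp}), and only the first two cases occur. Thus $\phi_k\lesssim k^{d_\ell}$, with all derivatives, on spatially bounded sets in the static era. The energy estimate extends this to compact subsets of the whole space-time. For $\ell=0$, the regular solution is constant at $k=0$, and matching to $j_+$ gives
\begin{equation}\label{in}
\phi_k=c(k)e^{-ikt}\big[1+O(k^2)\big],\qquad c(k)=-2ik+O(k^{2-\epsilon}),
\end{equation}
in the static era. A constant solves the wave equation in every geometry. Hence $\phi_k=c(k)+O(k^2)$, with all derivatives, on compact sets, however the body collapses.

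\bigskip
The second step concerns the Bogoliubov coefficients. For $h(u)=\int\hat h\,e^{-i\omega u}d\omega/2\pi$, let $\Phi_{out}(h)=\int h\,\partial_u\psi\,du$ at future null infinity, and define $\Phi_{in}$ likewise at past null infinity. The vacuum covariance of these operators is
\begin{equation}\label{form}
(h,g)=-\frac1{4\pi}\iint\frac{h(u)g(u')}{(u-u')^2}\,du\,du',\qquad
\|h\|^2=\frac1{8\pi}\int|\omega||\hat h|^2d\omega ,
\end{equation}
the first integral being a finite part.

Suppose for the moment that $\hat h$ is smooth, with compact support away from zero. Then $\Phi_{out}(h)$ is the Klein-Gordon product of the field with
\[
\Psi=\int\hat h\,e^{-i\omega t}Y\,\frac{d\omega}{2\pi}
\]
on a slice in $v>1$ running from the horizon to spatial infinity. The data of $\Psi$ decrease rapidly at both ends of the slice. Continued by zero into the hole, they are smooth Cauchy data, so $\Phi_{out}(h)$ is a normalizable combination of {\it in} operators. The commutator of two such operators is the Klein-Gordon product of the two packets. This is conserved, and at $t\to+\infty$ it takes its free value. Written in terms of the {\it in} operators, this says
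\begin{equation}
\alpha\alpha^\dagger-\beta\beta^\dagger=1,\qquad\alpha\beta^T=\beta\alpha^T ,
\end{equation}
and these are the normalization conditions.

Let $\theta(x)$ rise smoothly from $0$ to $1$ on $[x_0,x_0+1]$, and let $\eta(v)$ do so on $[0,1]$. The function $\chi=\theta+\eta(1-\theta)$ vanishes on the part of the body outside the horizon. Green's identity for $\chi\Psi$ gives the exact relation
\begin{equation}\label{exact}
\Phi_{out}(h)=\Phi_{in}(Rh)+\psi(J),\qquad \psi(J)=\int\psi J\,dt\,dx,\qquad J=-\tfrac12P(\chi\Psi),
\end{equation}
where $Rh$ has Fourier transform $R\hat h$. The source lives on the strip $0\le v\le1$, $x\le x_0+1$, and on the tube $x_0\le x\le x_0+1$, $v\le1$. We split it as $J=J_H+J_C+J_S$. The part near the horizon is
\begin{equation}\label{JH}
J_H\,dt\,dx=\eta'(v)\,\partial_\rho(\vartheta\Psi)\,dv\,d\rho ,
\end{equation}
where the cutoff $\vartheta(x)$ is supported close to the horizon and equals $1$ near it. The part $J_S$ is the source on the tube times a smooth cutoff $\eta_S(t)$, supported in the static era and equal to $1$ at early times. The rest, $J_C$, has compact support away from the horizon.

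Two standard properties of the state are needed. First, normalized one-particle wave functions are bounded in $H^{1/2}_{loc}$, by the energy estimate. Second, the ground state of a static space-time is Hadamard \cite{sv}, and remains so during the evolution \cite{fsw}. Equivalently \cite{rad,svw}, the wave front set of the vector-valued distribution $\langle0|\phi$ lies in one half of the light cone. Let $J$ be supported in a fixed compact set, and put $\hat J(\varpi,\xi)=\int e^{i\varpi v-i\xi\rho}J\,dt\,dx$. As $\partial_v-\partial_\rho$ is timelike, the two properties give, for every $N$,
\begin{equation}\label{hadamard}
\|\langle0|\psi(J)\|^2\le C\int_{\varpi+\xi<0}\frac{|\hat J|^2\,d\varpi\,d\xi}{1+|\varpi|+|\xi|}
+C_N\int\frac{|\hat J|^2\,d\varpi\,d\xi}{(1+|\varpi|+|\xi|)^N}.
\end{equation}
The constants do not depend on $\ell$, since both properties hold in four dimensions. Away from the horizon $\partial_v$ is itself timelike, and the first integral may be taken over $\varpi<0$ instead.

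Let $\beta_\ell(\omega)$ be the vector $\langle0|\psi(J)$ for $\Psi=e^{-i\omega t}Y$, with $\omega>0$. If $h$ has only positive frequencies, then $\Phi_{in}(Rh)$ is a creation operator, and (\ref{exact}) gives $\langle0|\Phi_{out}(h)=\int\hat h\beta_\ell\,d\omega/2\pi$. We claim that, for all $k$ and $N$,
\begin{equation}\label{beta}
\|D^k\beta_\ell(\omega)\|\le C\,\omega^{1-\epsilon}q^{-N}.
\end{equation}

Consider first $J_H$, and cut $\vartheta\Psi$ into dyadic pieces on which $|x|\sim s=2^i$. Each piece is $e^{-i\omega v}\Theta$, with $\Theta=Ae^{2i\omega x}$. Normalize $A$ so that sufficiently many derivatives $(x\partial_x)^kA$ are bounded by one. The piece has width $\sim s^{-a}$ in $\rho$, and its phase has derivative $2\omega/f\sim\omega s^{1+a}$. Integration by parts in the variable $s^a\rho$ gives
\begin{equation}\label{phase}
\Big|\int\Theta e^{-i\xi\rho}d\rho\Big|\le C_Ns^{-a}(1+\omega s+|\xi|s^{-a})^{-N}\qquad\hbox{for }\xi\le c\,\omega s^{1+a}.
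\end{equation}
By (\ref{JH}), $\hat J$ is this integral times $\xi$ times a rapidly decreasing function of $\varpi-\omega$. For larger $\xi$ we use the trivial bound $Cs^{-a}$. There, both terms of (\ref{hadamard}) carry a weight $(1+\xi)^{-N}$, because $\varpi+\xi<0$ forces $|\varpi-\omega|>\xi$. The piece therefore has norm at most $C_N(1+\omega s)^{-N}$, and the sum over $s$ is at most $C(1+|\ln\omega|)$. Each $D$ acting on the phase costs a factor of order $\omega s$, which is absorbed.

For $J_C$ we apply (\ref{hadamard}) directly. The component of $J_S$ along the {\it in} mode $k$ contains the factor
\[
\int\eta_Se^{-i(\omega+k)t}dt=O\big((\omega+k)^{-1}(1+\omega+k)^{-N}\big),
\]
and this bound is stable under $D$. For $k\ge k_0$ we use completeness of the modes. For $k\le k_0$, the bound $\phi_k\lesssim k$ leaves $\int_0^{k_0}k\,dk/(\omega+k)^2$, again a logarithm. With (\ref{modes}) we obtain $\|D^k\beta_\ell\|\lesssim\omega^{1-\epsilon}$.

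By interpolation, it remains to prove (\ref{beta}) for $k=0$ and large $q$. If $\omega\le\delta\ell$, the factor $e^{-c\ell}$ suffices. If $\omega\ge\delta\ell$, the bound just given for $J_S$ decreases rapidly in $\omega$. So does the bound for $J_C$, by the form of (\ref{hadamard}) with $\varpi<0$. On the support of $\vartheta$ we may assume $|V|\le\omega^2/2$. Make the Liouville transformation $d\bar x=\sqrt{1-V/\omega^2}\,dx$, with $\bar x-x\to0$ at the horizon. The new potential is $O(s^{-3-a})$, with its derivatives, uniformly in $\ell$ and $\omega$. By (\ref{volterra}) and $|T|\le1$, $Y$ is $e^{i\omega\bar x}$ times an amplitude whose derivatives $(x\partial_x)^k$ are uniformly bounded. Thus (\ref{phase}) holds with the phase $\omega(x+\bar x)$ and no powers of $q$, and the dyadic sum is $O(\omega^{-N})$. This proves (\ref{beta}).

The total number of particles is
\begin{equation}
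{\cal N}=\sum_\ell(2\ell+1)\int_0^\infty\|\beta_\ell(\omega)\|^2\frac{d\omega}{\pi\omega},
\end{equation}
and the energy has one more factor $\omega$. Both are finite by (\ref{beta}). With the commutation relations, this also gives $\|\Phi_{out}(h)|0\rangle\|\le C\|h\|$, uniformly in $\ell$, so $\Phi_{out}$ extends to all $h$ of finite norm.

If $h_\pm$ are the positive and negative frequency parts of $h$, then
\[
G_\ell(h,g)=\langle0|\Phi_{out}(h_+)\Phi_{out}(g)+\Phi_{out}(g)\Phi_{out}(h_-)|0\rangle .
\]
By (\ref{beta}), the $k$-th derivative of $\int_0^\infty e^{i\omega u}\beta_\ell\,d\omega$ has norm at most $C(1+\ell)^{-N}(1+|u|)^{-1-k}$. The same bound, times $\|g\|$, therefore holds for $\partial_u^kG_\ell(u,g)$. Since $G_\ell$ is symmetric, its localized Fourier transform decreases rapidly in both variables. For $\lambda\ge1$ and $u,u'\in[1/2,2]$ we conclude that
\begin{equation}\label{smooth}
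\big\|\lambda^2G_\ell(\lambda u,\lambda u')\big\|_{C^k}\le C_{k,N}(1+\ell)^{-N}\qquad\hbox{for all }k,N .
\end{equation}

\bigskip
In the third step we take $h(u)=h_0(u/\lambda)$, with $h_0$ real, smooth and supported in $(1/2,2)$, and let $\lambda\to\infty$. Every error below involves only finitely many derivatives of $h_0$. By causality, $\Psi=0$ for $u>2\lambda$. A multiplier $S(\omega^d)$ with $d>0$, applied to $h$, gives a function
\begin{equation}\label{rule}
\lesssim\lambda^{-d}(1+|u|/\lambda)^{-1-d},
\end{equation}
and each derivative gains a factor $1/\lambda$. A multiplier polynomial in $\omega$ gives zero outside the support of $h$, and in particular on the tube.

A term of size (\ref{rule}) in $\Psi$ contributes $\lesssim\lambda^{-d+\epsilon}$ to the norm of $\langle0|\psi(J)$. Indeed, by (\ref{hadamard}), $J_C$ and each dyadic piece of $J_H$ contribute $\lesssim\lambda^{-d}$, and only $O(\ln\lambda)$ pieces matter. For $J_S$, the frequencies $k\le k_0$ give a squared norm $\lesssim\lambda^{-2d}\int_0^{k_0} k\min(\lambda,1/k)^2dk$. For $k\ge k_0$ we integrate by parts in $t$, which gains any power of $k$. Applied to the dyadic frequency pieces of $h$, the same bounds show that (\ref{exact}) holds for the present $h$.

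From (\ref{exact}) and $|R|^2+|T|^2=1$,
\begin{equation}\label{split}
G_\ell(h,h)=Q_1+2Q_2,\qquad Q_1=\langle0|\psi(J)^2|0\rangle-\|Th\|^2,\qquad Q_2=\int rZJ\,dt\,dx .
\end{equation}
Here $Z$ is the covariance of the field with $\Phi_{in}(Rh)$, that is, the classical solution
\begin{equation}\label{Z}
Z={\rm Re}\,\frac{i}{4\pi}\int_0^\infty R(k)\hat h(k)\,\phi_k\,dk .
\end{equation}
The range $k\ge k_0$ contributes less than every power of $1/\lambda$. So $Z\lesssim\lambda^{-d_\ell}$, with its derivatives, on the support of $J$.

The multipoles $\ell\ge1$ are small. By (\ref{modes}), $Q_1\lesssim\lambda^{-4+\epsilon}$, and the same holds for the parts of $Q_2$ coming from $J_H$ and $J_C$. In the part coming from $J_S$, the time integral costs a factor $\lambda$. For $\ell\ge2$ this gives $\lambda^{1-5+\epsilon}$. For $\ell=1$ the first term of (\ref{dipole}) vanishes on the tube, and we get $\lambda^{1-2-3+\epsilon}$. Hence
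\begin{equation}\label{higher}
G_\ell(h,h)\lesssim\lambda^{-4+\epsilon}\qquad(\ell\ge1).
\end{equation}

From now on $\ell=0$. Put $e_0=-2r_hh'(u)$, which is of size $1/\lambda$. By (\ref{low}), $Th$ and, on the support of $J$, $\Psi$ both equal $e_0+O(\lambda^{-1-a+\epsilon})$. Let $U(u)$ be the value of $-\rho$ at which the ray $u$ meets $v=0$. Then $(U,v)$ are regular null coordinates near the horizon, and
\[
\psi(J_H)=\int dv\,\eta'\int\vartheta\Psi\,\partial_U\psi\,dU .
\]
There the symmetrized two-point function of $\psi$ is $-{\cal R}\ln|(U-U')(v-v')|/4\pi$ plus a smooth function, where the Riemann function ${\cal R}$ is smooth and equals $1$ at null separation. This follows from the argument of \cite{rad}. With the usual $i0$ prescription, this expression has the same commutator as the state and obeys the same wave front condition. Their difference is then symmetric with a one-sided wave front set, and so is smooth.

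The covariance of $\partial_U\psi$ is therefore
\begin{equation}\label{kernel}
-\frac1{4\pi}\Big[\frac1{(U-U')^2}+\frac{k_1}{U-U'}+k_2\ln|U-U'|+k_3\Big],
\end{equation}
where the $k_i$ are bounded with their derivatives in $U,U'$. The support of $e_0$ has width $\sim\lambda^{-a}$ in $U$. Between two factors $e_0$, only the part of $k_1$ antisymmetric in $U,U'$ survives, so the last three terms give $O(\lambda^{-2-2a+\epsilon})$. Thus
\begin{equation}\label{Delta}
Q_1=\iint e_0(u)e_0(u')\Delta\,du\,du'+O(\lambda^{-2-a+\epsilon}),\qquad
\Delta=-\frac{1}{4\pi}\partial_u\partial_{u'}\ln\frac{U-U'}{u-u'} .
\end{equation}

To evaluate $Q_2$, put $\varphi=\Psi/r$ and integrate by parts:
\begin{equation}\label{current}
Q_2=\frac12\int r^2\big[\chi_t(\varphi Z_t-Z\varphi_t)-\chi_x(\varphi Z_x-Z\varphi_x)\big]dt\,dx .
\end{equation}
A constant $Z$ contributes nothing. Indeed, $(\chi-\theta)\Psi$ has compact support, so for a solution $Z$ we may replace $\chi$ by $\theta$; and $\int\varphi_x\,dt=0$ because $Y$ vanishes at $\omega=0$. By (\ref{in}) and (\ref{Z}), on the static part of the tube
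\begin{equation}
Z=Z_0(t)+O(\lambda^{-2+\epsilon}),\qquad Z_x=O(\lambda^{-3}),\qquad
Z_0(t)=\frac1{2\pi}\int\frac{h(u)\,du}{(u-t)^2},
\end{equation}
while $Z=Z_0(0)+O(\lambda^{-2+\epsilon})$, with derivatives, on compact sets. Subtract the constant $Z_0(0)$. The integral of $|\Psi|\,dv\,d\rho$ over the supports of $J_H$ and $J_C$ is $O(\lambda^{-1-a+\epsilon})$, so those parts become $O(\lambda^{-3-a+\epsilon})$. The term $\varphi Z_x$ on the tube has the same bound. What remains is
\begin{equation}\label{Q2}
Q_2=\frac12\int dx\,\theta'\int_{-\infty}^0\big[Z_0(t)-Z_0(0)\big]r^2\varphi_x\,dt+O(\lambda^{-3-a+\epsilon}).
\end{equation}
By (\ref{low}) and (\ref{rule}), this is $O(\lambda^{-2-a+\epsilon})$.

Suppose that $n\ge3$. Then $U=-{\rm const}\,u^{-a}[1+O(u^{-a})]$, so $\Delta=\Delta_a+O(\lambda^{-2-a})$. With $\sigma=\ln(u/u')$,
\begin{align}
\Delta_a&=\frac1{16\pi uu'}\Big[\frac1{\sinh^2(\sigma/2)}-\frac{a^2}{\sinh^2(a\sigma/2)}\Big]\label{Da}\\
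&=\frac1{4\pi uu'}\Big[\frac{a^2-1}{12}-\frac{a^4-1}{240}\sigma^2+O(\sigma^4)\Big].\nonumber
\end{align}
Up to $O(\lambda^{-2-a+\epsilon})$, $G_0(h,h)$ is therefore given by the kernel
\begin{equation}\label{K3}
G_*=4r_h^2\,\partial_u\partial_{u'}\Delta_a,\qquad
G_*(u,u)=\frac{r_h^2}{\pi u^4}\Big[\frac{a^2-1}{12}+\frac{a^4-1}{120}\Big].
\end{equation}

For $n=2$ this kernel vanishes, and all terms of order $\lambda^{-3}$ are needed. We work modulo $O(\lambda^{-4+\epsilon})$, and define, for $s\ge0$,
\begin{equation}\label{tau}
\tau(s)=\int\frac{e_0(u)\,du}{(u+s)^2}=-4r_h\int\frac{h(u)\,du}{(u+s)^3},\qquad
{\cal I}=\int_0^\infty\tau^2ds .
\end{equation}
To the left of the support, the multiplier $\Lambda$ acts as $(\Lambda e_0)(-s)=\tau(s)$. There are three contributions.

The first is the term (\ref{Delta}). By (\ref{lengths}), $1/U$ is proportional to $u-2\gamma\ln u+{\rm const}+O(u^{-1}\ln u)$, and $\Delta$ is unchanged by $U\to1/U$. Moreover
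\[
\frac{\ln(u/u')}{u-u'}=\int_0^\infty\frac{ds}{(u+s)(u'+s)} .
\]
Hence
\begin{equation}\label{c1}
\iint e_0(u)e_0(u')\Delta\,du\,du'=\frac{\gamma}{2\pi}\,{\cal I}.
\end{equation}

The second comes from the cross terms in $Q_1$ between $e_0$ and the corrections to it. These corrections have norm $O(\lambda^{-2+\epsilon})$, so their squares are negligible. The sources $J_C$ and $J_S$ produce wave functions which are smooth, and $O(\lambda^{-2+\epsilon})$ with their derivatives, on compact sets. Since $\int|e_0|\,dU=O(\lambda^{-2})$, their cross terms are negligible too.

For $J_H$, return to (\ref{diff}). Up to $O(\omega^{1-\epsilon}s^{-1+\epsilon})$, the difference $m-m_0$ equals $(K_\omega-K_0)1$ computed with the potential $2\mu/y^3$. With that potential, $m_0=1+K_01+O(s^{-2+\epsilon})$, and the multiplier $K_\omega1$ takes $e(u)$ to $2\mu\int_u^\infty e(w)(w-v)^{-2}dw$. Writing $Th=e_0+e_1$, we get on the strip
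\begin{equation}\label{strip}
\Psi=e_0+e_1+e_2+O(\lambda^{-2+\epsilon}/u),\qquad e_2(u)=2\mu\int_u^\infty\frac{e_0(w)}{w^2}\,dw .
\end{equation}
Applied to $e_0$, the first term of (\ref{kernel}) gives $O(\lambda^{-2}(\lambda^{-1}+|U'|)^{-2})$, and the others give $O(\lambda^{-2}(\lambda^{-1}+|U'|)^{-1})$. Since $|U'|\sim1/u'$, we may drop the $k_i$ and the remainder in (\ref{strip}). For $u\sim\lambda$ and $u'\le2\lambda$ we have $\Delta=O(\lambda^{-2+\epsilon}/u')$, so the cross term may be computed with (\ref{form}) in the variable $u$. The cutoff $\vartheta$ may then be replaced by $1_{u>0}$. After subtracting the cross term in $\|Th\|^2$, we are left with
\[
2(e_0,e_21_{u>0})-2(e_0,e_11_{u<0}).
\]
The first product is proportional to the principal value of $\iint e_0(u)e_0(w)\,du\,dw/[uw(u-w)]$, which vanishes by antisymmetry. In the second, (\ref{T2}) gives $e_1(-s)=-2(M+\mu)\tau(s)$ to the required accuracy. Thus
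\begin{equation}\label{c2}
-2(e_0,e_11_{u<0})=-\frac{M+\mu}{\pi}\,{\cal I}.
\end{equation}

The third contribution is (\ref{Q2}). By (\ref{Y2}), $r^2\varphi_x=2(M+2\mu)r_h\,\partial_t[\tau(-t)]$ on the tube, to the required accuracy. Also $\dot Z_0(-s)=-\tau(s)/(4\pi r_h)$. An integration by parts gives
\begin{equation}\label{c3}
2Q_2=\frac{M+2\mu}{2\pi}\,{\cal I}.
\end{equation}
In the sum of (\ref{c1}), (\ref{c2}) and (\ref{c3}) the constant $\mu$ cancels, and $G_0(h,h)=(\gamma-M){\cal I}/2\pi+O(\lambda^{-4+\epsilon})$. By (\ref{tau}), the corresponding kernel is
\begin{equation}\label{K2}
G_*=\frac{8r_h^2(\gamma-M)}{\pi}\int_0^\infty\frac{ds}{(u+s)^3(u'+s)^3},\qquad
G_*(u,u)=\frac{8r_h^2(\gamma-M)}{5\pi u^5}.
\end{equation}

It remains to remove the smearing and to sum over $\ell$. Consider $\lambda^2(G_\ell-\delta_{\ell0}G_*)(\lambda u,\lambda u')$ near $u=u'=1$. Let $p=2+a$ if $n\ge3$, and $p=4$ if $n=2$. By polarization, (\ref{higher}) and the results for $\ell=0$ bound this function by $C(1+\ell)^{N_0}\lambda^{-p+\epsilon}$ in a Sobolev norm of fixed negative order. By (\ref{smooth}), it is bounded by $C(1+\ell)^{-N}$ in $C^k$, for all $k$ and $N$. Interpolating between Sobolev norms, with $k$ and then $N$ large, bounds it pointwise by $C(1+\ell)^{-3}\lambda^{-p+2\epsilon}$. This can be summed with the weight $2\ell+1$. At $u=u'=1$, (\ref{K3}) and (\ref{K2}) become (\ref{law3}) and (\ref{law2}), and the proof is complete.

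\bigskip
Let us apply these laws to some examples. For the extreme RN hole, $\rho=r-M$ and $x=r+2M\ln\rho-M^2/\rho$. Thus $\gamma=2M$, $r_h=M$, and the only photon sphere is $r=2M$. Restoring $\hbar$,
\begin{equation}
{\cal F}(u)=\frac{8\hbar M^3}{5\pi u^5}+O(u^{-6+\epsilon}).
\end{equation}
Correcting the two-dimensional model by the low-frequency transmission amplitude would keep only (\ref{c1}), and would give twice this value. The difference is due to the logarithms in (\ref{T2}) and (\ref{Y2}), that is, to the tails of the scattered wave.

The second family of extreme holes studied in \cite{abfm2} has the four-dimensional part
\begin{equation}
ds^2=\frac{y^2}{(y+r_e)^2}dt^2-\frac{r^2dr^2}{y^2}-r^2d\Omega^2,\qquad y=r-r_m ,
\end{equation}
where we take $r_e,r_m>0$. Here $x=y+(r_e+r_m)\ln y-r_er_m/y$, so $\gamma=2M=r_e+r_m$. The only photon sphere is $y=\sqrt{r_er_m}$, and
\begin{equation}
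{\cal F}(u)\sim\frac{4\hbar\,r_m^2(r_e+r_m)}{5\pi u^5}.
\end{equation}
Horizons of any order are provided by $f=(1-r_h/r)^n$, $\rho=r-r_h$, which also has a single photon sphere. For a triple horizon, (\ref{law3}) gives $-9\hbar{\cal A}/(512\pi^2u^4)$, in place of the two-dimensional value $-\hbar/(64\pi u^2)$ of \cite{capo}.

We have found that quantum field theory on these collapse geometries is consistent, and that Hawking's independence of the collapse survives at zero surface gravity, in the coefficient of a power law. Since finitely many particles are emitted, the temperature conjugate to $u$ is zero. Equation (\ref{Da}) explains the two regimes. It is the difference of two thermal correlation functions in the time $\ln u$, with dimensionless temperatures $a/2\pi$ and $1/2\pi$, and the second of these is the vacuum. For $n\ge3$ the first is colder than the vacuum and the late flux is negative. For $n=2$ they coincide, and the flux appears at the next order.

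The photon sphere assumption was used only for uniformity in $\ell$; without it, (\ref{law3}) and (\ref{law2}) hold for any finite sum of multipoles containing $\ell=0$. Minimal coupling and the static initial body were used in (\ref{in}). A null shell arriving from infinity is not covered, and in the Schwarzschild case such a shell has been found to leave a power-law tail of its own \cite{shell}. The scalar-tensor cold black holes of \cite{abfm2} are not covered either, since their horizons have infinite area. Finally, the background is prescribed, and nothing is claimed here about back-reaction or entropy.

\end{document}
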